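\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\I}{\mathbb{I}}

\title{One-dimensional lattice gases and current carrying stationary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider uniformly elliptic, finite range lattice gases on $\Z$ that satisfy detailed balance in an arbitrary external potential $V$. We show that such a system has a nonreversible stationary measure precisely when $V$ or $-V$ grows at a uniformly positive rate over long intervals. For nearest neighbour exclusion we remove the ellipticity assumption, and so give a complete answer to a question of Chayes and Liggett. The main step is a lower bound for the stationary current on a ring, which is uniform in the size of the ring and has the correct order in the density. It requires neither attractivity nor any knowledge of the stationary measure. In particular the one-dimensional Katz--Lebowitz--Spohn gas is shown to conduct for every finite range interaction, every non-zero field and every density in $(0,1)$.
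\end{abstract}

\maketitle

\section{Introduction}

In the nearest neighbour exclusion process on $\Z$ a particle at site $i$ jumps right at rate $p_i\in(0,1)$ and left at rate $q_i=1-p_i$, provided that the target site is empty. Whatever the environment $(p_i)_{i\in\Z}$, the process has reversible product measures, with densities
\[
\frac{\pi_i}{1+\pi_i},\qquad\text{where }\ \pi_ip_i=\pi_{i+1}q_{i+1}.
\]
For constant $p_i\neq\frac12$ these are the blocking measures, which are empty far in one direction and full far in the other. In that case there is a second family of stationary measures, the homogeneous Bernoulli measures, and these carry a current \cite{coupling}. For a general environment no formula for such a second family is available, and it need not exist.

In \cite{jung}, Jung asked for which reversible kernels the exclusion process has a nonreversible stationary measure. For nearest neighbour rates bounded away from zero he showed that $\pi_i$ must then tend to $0$ at one end of $\Z$ and to $\infty$ at the other. Chayes and Liggett \cite{CL} took the nearest neighbour case of this question as their main problem. They proved existence when $p_i\geq\frac12+\epsilon$ for all $i$. They proved non-existence when, for every $\epsilon>0$, there are arbitrarily long runs with $p_i\leq\frac12+\epsilon$ and arbitrarily long runs with $p_i\geq\frac12-\epsilon$. These conditions settle the case of i.i.d.\ environments, where long adverse runs had been identified as the obstruction by Tripathy and Barma \cite{TB} (see \cite{LY} for their effect on mixing times). They do not decide most other environments, for example the one that repeats $(\frac23,\frac23,\frac13)$ forever.

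In this paper we answer the question for every environment. The flux of a stationary measure is the mean net rate at which particles cross a given bond from left to right.

\begin{restatable}{thm}{nearest}\label{thm:nearest}
Let $p_i=1-q_i\in(0,1)$ be arbitrary. The nearest neighbour exclusion process has a stationary measure with positive flux if and only if
\[
\inf_{i\in\Z}p_i>0\qquad\text{and}\qquad \inf_{x\in\Z}\,\prod_{i=x}^{x+n-1}\frac{p_i}{q_i}>1\quad\text{for some }n\geq1.
\]
It has one with negative flux if and only if the same holds with $p_i$ and $q_i$ interchanged. In all other cases every stationary measure is reversible.
\end{restatable}

The existence proof in \cite{CL} compares the process, bond by bond, with a homogeneous one. Such a comparison gives nothing once the local drift changes sign. We use a different argument, which turns out to need very little of the structure of the exclusion process. It allows up to $k$ particles at a site, finite range jumps and finite range interactions, all of which may vary from site to site. We only ask that the rates are bounded, that nearest neighbour rates are bounded below, and that detailed balance holds for a bounded interaction and an external potential $V$ (for exclusion, $V(i)=\log\pi_i$). These are conditions (A1)--(A3) of Section \ref{sec:gases}.

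Call $V$ \emph{uniformly increasing} if there are $\delta>0$ and $D\geq0$ such that
\begin{equation}\label{eq:tilt}
V(y)-V(x)\geq\delta(y-x)-D\qquad\text{for all }x\leq y,
\end{equation}
and \emph{uniformly decreasing} if $-V$ is uniformly increasing.

\begin{restatable}{thm}{general}\label{thm:general}
Consider a lattice gas on $\Z$ satisfying \textup{(A1)--(A3)}. A stationary measure is reversible if and only if its flux is zero. There is a stationary measure with positive flux if and only if $V$ is uniformly increasing, and one with negative flux if and only if $V$ is uniformly decreasing.
\end{restatable}

The harder half of Theorem \ref{thm:general} is existence. It follows from an estimate for the system on a ring.

\begin{restatable}{thm}{ringthm}\label{thm:ring}
Consider a lattice gas of period $L$ satisfying \textup{(A1)--(A3)} and \eqref{eq:tilt}. Let $\phi_{L,N}$ be its stationary flux on the ring of $L$ sites with $N=\rho L$ particles. There are $C$ and $L_0$, depending only on the constants in these assumptions, such that for $L\geq L_0$ and $0\leq N\leq kL$,
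\[
C^{-1}\rho(k-\rho)\leq\phi_{L,N}\leq C\rho(k-\rho).
\]
\end{restatable}

As far as we know the lower bound is new even for translation invariant systems such as the driven lattice gas of Katz, Lebowitz and Spohn \cite{KLS}, whose stationary measures are unknown for general rates. It is classical that entropy production determines the sign of $\phi_{L,N}$ (see \cite{LS}). The difficulty is that the ring might separate into one full and one empty region, so that the flux vanishes as $L\to\infty$. With three species such a separation into pure regions does occur, in the ABC model of \cite{EKKM}.

With one species, the boundary that has the full region on its left ought to dissolve. However, it occupies a vanishing fraction of the ring, so spatial averages do not detect it. We therefore weight each site by an exponential of the height function, which is largest at exactly such boundaries. The weighted measure is almost stationary, and we compare it on finite windows with the blocking measure. The entropy computation on a window follows the free energy method of Holley \cite{holley} and Holley and Stroock \cite{HS}. Exponentials of height functions are familiar from work on mixing times of biased monotone chains, e.g.\ \cite{GPR,LP}. Here they serve as a change of measure.

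The systems are defined in Section \ref{sec:gases}, and Theorems \ref{thm:general} and \ref{thm:ring} are proved in Section \ref{sec:general}. In Section \ref{sec:models} we apply them to finite range exclusion processes and to driven lattice gases. Finally, in Section \ref{sec:nearest} we prove Theorem \ref{thm:nearest} and work out what it says about stationary ergodic environments.

\section{Lattice gases with detailed balance}\label{sec:gases}

Fix integers $k,r\geq1$ and constants $B\geq0$ and $0<\varepsilon\leq1$. Let $I=\{0,1,\dots,k\}$ and $\Omega=I^{\Z}$. Intervals of sites are intervals of integers. A move from $x$ to $y\neq x$ is \emph{allowed} in $\eta\in\Omega$ if $\eta_x>0$ and $\eta_y<k$. It produces the state $\eta^{x,y}$, in which $\eta_x$ is lowered by one and $\eta_y$ is raised by one. The system evolves according to the generator
\[
\cL f(\eta)=\sum_{0<|x-y|\leq r}c(x,y,\eta)\big(f(\eta^{x,y})-f(\eta)\big).
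\]
An \emph{edge} is a pair $e=(x,y)$ with $x<y\leq x+r$, and its neighbourhood is $N(e)=[x-r,y+r]$. We impose the following conditions on the rates.
\begin{enumerate}[label=(A\arabic*)]
\item We have $0\leq c\leq1$, and moves that are not allowed have rate zero. For each edge $e=(x,y)$, the rates $c(x,y,\cdot)$ and $c(y,x,\cdot)$ depend only on the sites in $N(e)$.
\item Every allowed nearest neighbour jump has rate at least $\varepsilon$.
\item There are a function $V:\Z\to\mathbb{R}$ and functions $U_z$ of $(\eta_z,\dots,\eta_{z+r})$ with $|U_z|\leq B$ such that, for every allowed jump,
\[
c(x,y,\eta)=e^{H(\eta)-H(\eta^{x,y})}\,c(y,x,\eta^{x,y}),\qquad\text{where }\ H(\eta)=\sum_zU_z(\eta)-\sum_zV(z)\eta_z.
\]
\end{enumerate}
The sum defining $H$ is formal, but the differences that appear are finite. With this sign convention particles prefer sites where $V$ is large. Moving one particle, over any distance, changes $\sum_zU_z$ by at most $B':=4(r+1)B$. Hence (A1)--(A3) imply that
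\begin{equation}\label{eq:lip}
|V(z+1)-V(z)|\leq\kappa:=B'+\log(1/\varepsilon)\qquad\text{for all }z.
\end{equation}
The three conditions are preserved by reflecting $\Z$, so statements about negative flux follow from those about positive flux.

We write $m(f)$ for the integral of $f$ against a measure $m$. The process is well defined, and a probability measure $\mu$ is stationary if and only if $\mu(\cL f)=0$ for all cylinder functions $f$ (see Chapter I of \cite{liggett}). It is reversible if $\mu(f\cL g)=\mu(g\cL f)$ for all cylinder functions $f$ and $g$. For an edge $e=(x,y)$ and a site $z$ let
\[
j_e=c(x,y,\cdot)-c(y,x,\cdot),\qquad \alpha_e=c(x,y,\cdot)+c(y,x,\cdot),\qquad J_z=\sum_{e=(x,y)\,:\,x\leq z<y}j_e.
\]
Since $\cL\eta_z=J_{z-1}-J_z$, the \emph{flux} $\phi(\mu):=\mu(J_z)$ of a stationary measure does not depend on $z$.

We will also need the indicator that the bond $(z,z+1)$ is active,
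\[
A_z=\I\{(\eta_z,\eta_{z+1})\neq(0,0)\text{ and }(\eta_z,\eta_{z+1})\neq(k,k)\}.
\]
If $A_z=0$ for all $x\leq z<y$ then $\eta$ is identically $0$ or identically $k$ on $[x,y]$. Thus, for $e=(x,y)$,
\begin{equation}\label{eq:active}
\alpha_e\leq2\sum_{z=x}^{y-1}A_z.
\end{equation}

We say that the system has \emph{period} $L$ if the rates, the functions $U_z$ and the increments of $V$ are invariant under the shift by $L$. For $L>4r$ it then defines a Markov chain on the ring $\Z/L\Z$. We identify states of the ring with $L$-periodic elements of $\Omega$. By (A2) the chain with $N$ particles is irreducible. We denote its stationary distribution by $\mu_{L,N}$ and its flux by $\phi_{L,N}=\mu_{L,N}(J_z)$.

Throughout, $C$ denotes a positive constant that may change from line to line. It depends only on $k,r,B,\varepsilon$, and also on $\delta,D$ when \eqref{eq:tilt} is assumed. A constant $C_n$ may in addition depend on $n$.

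\section{General finite range systems on $\Z$}\label{sec:general}

\subsection{Entropy production in a window}\label{sec:entropy}

Let $\Lambda=[a,b]$ with $n=b-a\geq4r$, and let $m$ be any finite measure on $\Omega$, with total mass $|m|$. We do not assume that $m$ is stationary. For $\sigma\in I^\Lambda$ we write $m(\sigma)=m(\eta_\Lambda=\sigma)$.

An edge $e$ is \emph{inner} if $N(e)\subseteq\Lambda$. It is a \emph{boundary} edge if it has an endpoint in $\Lambda$ but is not inner. There are at most $4r^2$ boundary edges. For an edge $e=(x,y)$ of either kind, let $\sigma^e$ be obtained from $\sigma$ by lowering $\sigma_x$ by one if $x\in\Lambda$, and raising $\sigma_y$ by one if $y\in\Lambda$. Sums over $\sigma$ below run over those $\sigma\in I^\Lambda$ for which $\sigma^e\in I^\Lambda$. The flows between $\sigma$ and $\sigma^e$ along $e$ are
\[
F_e(\sigma)=m\big(c(x,y,\cdot)\,\I\{\eta_\Lambda=\sigma\}\big),\qquad G_e(\sigma)=m\big(c(y,x,\cdot)\,\I\{\eta_\Lambda=\sigma^e\}\big).
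\]
We measure the failure of detailed balance by
\[
d_e=d_e(m,\Lambda)=\sum_\sigma|F_e(\sigma)-G_e(\sigma)|.
\]
Since $\sum_\sigma(F_e-G_e)=m(j_e)$ and $\sum_\sigma(F_e+G_e)=m(\alpha_e)$, we have
\begin{equation}\label{eq:dbounds}
|m(j_e)|\leq d_e\leq m(\alpha_e)\leq2|m|.
\end{equation}

Let $U_\Lambda$ be the sum of those $U_z$ with $[z,z+r]\subseteq\Lambda$, and let $\nu$ be the probability measure on $I^\Lambda$ given by
\[
\nu(\sigma)\propto\exp\Big(-U_\Lambda(\sigma)+\sum_{z\in\Lambda}(V(z)-V(a))\sigma_z\Big).
\]
By (A3) it satisfies detailed balance along inner edges. When $V$ is uniformly increasing it is a finite volume blocking measure.

\begin{lem}\label{lem:entropy}
For each $\theta>0$ there is a function $f:I^\Lambda\to\mathbb{R}$, with $\|f\|_\infty\leq Cn^2+\log(1+|m|/\theta)$, such that
\[
\sum_{e\text{ inner}}\frac{d_e^2}{m(\alpha_e)+\theta}\leq\sum_{z=a}^{b-1}\big(V(z+1)-V(z)\big)m(J_z)+C\sum_{e\text{ boundary}}\sqrt{d_e(|m|+\theta)}-m(\cL f).
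\]
\end{lem}

\begin{proof}
Let $M(\sigma)=m(\sigma)+\theta\nu(\sigma)$ and
\[
f(\sigma)=\log\frac{M(\sigma)}{|m|+\theta}+U_\Lambda(\sigma).
\]
By \eqref{eq:lip} we have $\log\nu\geq-Cn^2$, which gives the bound on $f$. Pairing each jump with its reverse,
\begin{equation}\label{eq:Lf}
m(\cL f)=\sum_e\sum_\sigma\big(F_e(\sigma)-G_e(\sigma)\big)\big(f(\sigma^e)-f(\sigma)\big),
\end{equation}
where $e$ runs over inner and boundary edges. We abbreviate $F=F_e(\sigma)$ and $G=G_e(\sigma)$.

First let $e=(x,y)$ be inner, and put $K=\nu(\sigma)c(x,y,\sigma)=\nu(\sigma^e)c(y,x,\sigma^e)\leq\nu(\sigma)$. If $K=0$ then $F=G=0$. Otherwise $F+\theta K=KM(\sigma)/\nu(\sigma)$ and $G+\theta K=KM(\sigma^e)/\nu(\sigma^e)$, and so
\[
f(\sigma^e)-f(\sigma)=V(y)-V(x)-\log\frac{F+\theta K}{G+\theta K}.
\]
For $s,t>0$ we have $(s-t)\log(s/t)\geq(s-t)^2/\max(s,t)$. Using this and then the Cauchy--Schwarz inequality, the contribution of $e$ to \eqref{eq:Lf} is at most
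\[
m(j_e)\big(V(y)-V(x)\big)-\sum_\sigma\frac{(F-G)^2}{F+G+\theta\nu(\sigma)}\leq m(j_e)\big(V(y)-V(x)\big)-\frac{d_e^2}{m(\alpha_e)+\theta}.
\]

Now let $e$ be a boundary edge. If $F>G$ then $M(\sigma)\geq F\geq F-G$, because the rates are at most one. Since $\log t\leq\sqrt t$,
\[
(F-G)\log\frac{M(\sigma^e)}{M(\sigma)}\leq(F-G)\log\frac{M(\sigma^e)}{F-G}\leq\sqrt{(F-G)M(\sigma^e)}.
\]
If $G>F$, the left hand side is at most $\sqrt{(G-F)M(\sigma)}$ for the same reason. By Cauchy--Schwarz the contribution of $e$ to \eqref{eq:Lf} is therefore at most $\sqrt{2d_e(|m|+\theta)}+B'd_e$.

Finally,
\begin{equation}\label{eq:work}
\sum_{z=a}^{b-1}\big(V(z+1)-V(z)\big)J_z=\sum_{e=(x,y)}\big(V(\min(y,b))-V(\max(x,a))\big)j_e,
\end{equation}
again summed over inner and boundary edges. By \eqref{eq:lip}, the integral of the term of a boundary edge is at most $r\kappa d_e$ in absolute value. The lemma follows, as $d_e\leq\sqrt{2d_e|m|}$ by \eqref{eq:dbounds}.
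\end{proof}

This already gives the easier half of Theorem \ref{thm:general}.

\begin{prop}\label{prop:necessary}
Let $\mu$ be stationary. Then $\mu$ is reversible if and only if $\phi(\mu)=0$. If $\phi(\mu)>0$ then $V$ is uniformly increasing.
\end{prop}

\begin{proof}
By the triangle inequality $d_e(\mu,\Lambda)$ increases with $\Lambda$. Let $d_e^*\leq2$ be its limit as $\Lambda$ increases to $\Z$. The measure $\mu$ is reversible exactly when all $d_e^*$ vanish. Indeed, for an inner edge, reversibility applied to the indicators of $\sigma$ and $\sigma^e$ says that $F_e(\sigma)=G_e(\sigma)$. Conversely, these equalities give
\[
\mu(f\cL g)=-\sum_{e=(x,y)}\mu\Big(c(x,y,\eta)\big(f(\eta^{x,y})-f(\eta)\big)\big(g(\eta^{x,y})-g(\eta)\big)\Big),
\]
which is symmetric in $f$ and $g$. In particular reversible measures have zero flux, by \eqref{eq:dbounds}.

Write $\phi=\phi(\mu)$. Lemma \ref{lem:entropy} with $m=\mu$ and $\theta=1$ gives
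\begin{equation}\label{eq:stationary}
\frac13\sum_{e\text{ inner}}d_e^2\leq\phi\cdot\big(V(b)-V(a)\big)+C\sum_{e\text{ boundary}}\sqrt{d_e^*}.
\end{equation}
Suppose that $\phi=0$. The right hand side is then bounded, so $\sum_e(d_e^*)^2<\infty$. Thus $d_e^*\to0$ as $e$ moves to infinity, and the right hand side in fact tends to zero as $\Lambda$ increases to $\Z$. Hence all $d_e^*$ vanish.

Suppose that $\phi>0$. For $z\in[a+2r,b-2r]$ the current $J_z$ involves at most $r^2$ edges, all of them inner, and each edge appears in at most $r$ of the $J_z$. By \eqref{eq:dbounds} and Cauchy--Schwarz, $(b-a-4r)\phi^2\leq r^3\sum_{e\text{ inner}}d_e^2$. Then \eqref{eq:stationary} gives
\[
V(b)-V(a)\geq\frac{\phi}{3r^3}(b-a-4r)-\frac C\phi\qquad\text{whenever }b-a\geq4r.
\]
Shorter intervals are covered by \eqref{eq:lip}, and so \eqref{eq:tilt} holds.
\end{proof}

\subsection{Comparison with the blocking measure}\label{sec:blocking}

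For the rest of Section \ref{sec:general} we assume \eqref{eq:tilt}. Let $R$ be the least positive integer such that
\[
\delta R-D-B'\geq\log(2k+2).
\]
Moving a particle at least $R$ sites to the right then multiplies $\nu$ by at least $2k+2$. The next lemma uses this to show that an active bond must be accompanied either by a failure of detailed balance or by an increase in density from left to right. We keep the notation of Section \ref{sec:entropy}.

\begin{lem}\label{lem:blocking}
If $[z-r,z+R+1+r]\subseteq\Lambda$ then
\[
m(A_z)\leq4\,m\big(2\eta_{z+R+1}-\eta_z-\eta_{z+1}\big)+C\sum_{i=z}^{z+R}d_{(i,i+1)}.
\]
\end{lem}

\begin{proof}
Write $d$ for the last sum, all of whose edges are inner. Let $y=z+R+1$, let $x\in\{z,z+1\}$, and put
\[
\cU=\{\sigma_x>0,\ \sigma_y<k\},\qquad\cS=\{\sigma_x<k,\ \sigma_y>0\}.
\]
The map $\sigma\mapsto\sigma^{x,y}$ is a bijection from $\cU$ to $\cS$.

From $\sigma\in\cU$ we can reach $\sigma^{x,y}$ by allowed nearest neighbour jumps to the right, one across each bond of $[x,y]$. This follows by induction on $y-x$. If $\sigma_{x+1}<k$, jump from $x$ to $x+1$ and then move a particle from $x+1$ to $y$. If $\sigma_{x+1}=k$, do these two things in the opposite order.

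For each step $\tau\to\tau^e$ of this path, detailed balance for $\nu$ and (A2) give
\[
m(\tau)\leq\frac{\nu(\tau)}{\nu(\tau^e)}\,m(\tau^e)+\frac{|F_e(\tau)-G_e(\tau)|}{\varepsilon},\qquad\frac{\nu(\tau)}{\nu(\tau^e)}\leq\frac1\varepsilon.
\]
We iterate this along the path. The ratios multiply to $\nu(\sigma)/\nu(\sigma^{x,y})\leq1/(2k+2)$, so
\[
m(\sigma)\leq\frac{m(\sigma^{x,y})}{2k+2}+\varepsilon^{-R-1}\sum_{\text{steps }(\tau,e)}|F_e(\tau)-G_e(\tau)|.
\]
A given step belongs to the paths of at most $(k+1)^{R+2}$ states $\sigma$, since $\sigma$ agrees with $\tau$ outside $[x,y]$. Summing over $\sigma\in\cU$,
\begin{equation}\label{eq:US}
m(\cU)\leq\frac{m(\cS)}{2k+2}+Cd.
\end{equation}

Outside $\cU$ we have $\sigma_y\geq\sigma_x$, with equality only if both are $0$ or both are $k$, and then $\sigma\notin\cS$. Hence, for every $\sigma$,
\[
\I\{\sigma\in\cS\}\leq(k+1)\I\{\sigma\in\cU\}+\sigma_y-\sigma_x.
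\]
Integrating and using \eqref{eq:US} gives $m(\cS)\leq2m(\eta_y-\eta_x)+Cd$. Using \eqref{eq:US} once more,
\[
m(\cU\cup\cS)\leq2m(\cS)+Cd\leq4m(\eta_y-\eta_x)+Cd.
\]
The complement of $\cU\cup\cS$ is the event $\{\sigma_x=\sigma_y\in\{0,k\}\}$. If this occurs for both $x=z$ and $x=z+1$ then $A_z=0$. Adding the bounds for the two choices of $x$ proves the lemma.
\end{proof}

\subsection{Weighting by the height function}\label{sec:weights}

To use Lemma \ref{lem:blocking} we need a measure under which the density does not increase on average, and under which active bonds are not too rare. Suppose that the system has period $L$, fix $0<N<kL$, and write $\rho=N/L$, $\mu=\mu_{L,N}$ and $\phi=\phi_{L,N}$. While we work on the ring, $\cL$ denotes the generator of the ring, and sums over sites or edges run over one period unless stated otherwise.

The height function of a state $\eta$ is the periodic sequence determined by
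\[
g_x-g_{x-1}=\eta_x-\rho,\qquad\sum_xg_x=0.
\]
For a parameter $0<\gamma\leq1$ define
\[
w_x(\eta)=\frac{e^{\gamma g_x}}{\sum_ye^{\gamma g_y}},\qquad W(\eta)=\sum_xw_xA_x,\qquad\cA=\mu(W).
\]
The weights sum to one and vary slowly in space:
\begin{equation}\label{eq:slow}
e^{-\gamma k|x-y|}\leq w_x/w_y\leq e^{\gamma k|x-y|}.
\end{equation}
The two properties that we need hold for every state, with constants independent of $L$.

\begin{lem}\label{lem:weights}
For every state with $N$ particles,
\[
\sum_xw_x(\eta_{x+1}-\eta_x)\leq0\qquad\text{and}\qquad W\geq C^{-1}\gamma\rho(k-\rho).
\]
\end{lem}

\begin{proof}
By the mean value theorem $w_x-w_{x-1}=\gamma(\eta_x-\rho)\tilde w_x$ for some $\tilde w_x$ between $w_{x-1}$ and $w_x$. Thus $e^{-k}\leq\tilde w_x/w_x\leq e^k$ and $\sum_x\tilde w_x(\eta_x-\rho)=0$. Summation by parts gives
\[
\sum_xw_x(\eta_{x+1}-\eta_x)=-\gamma\sum_x\tilde w_x(\eta_x-\rho)^2,
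\]
which proves the first claim. Since $|\eta_{x+1}-\eta_x|\leq kA_x$, it also shows that $\sum_x\tilde w_x(\eta_x-\rho)^2\leq kW/\gamma$. Now multiply the identity
\[
\rho(k-\rho)+(k-2\rho)(\eta_x-\rho)=(\eta_x-\rho)^2+\eta_x(k-\eta_x)
\]
by $\tilde w_x$ and sum over $x$. As $\eta_x(k-\eta_x)\leq k^2A_x$, we get $e^{-k}\rho(k-\rho)\leq(k/\gamma+k^2e^k)W$.
\end{proof}

Next we show that the weighted measures $w_x\mu$ are almost stationary, and that they can be used to bound the flux. It is important that the errors are small compared with $\cA$, which may itself be of order $\gamma$.

\begin{lem}\label{lem:almost}
We have
\[
\phi\geq\sum_x\mu(w_xJ_x)-C\gamma\cA.
\]
Moreover there are numbers $\beta_x\geq0$ with $\sum_x\beta_x\leq C\gamma\cA$ such that, for every function $f$,
\[
|\mu(w_x\cL f)|\leq\beta_x\|f\|_\infty.
\]
\end{lem}

\begin{proof}
For an edge $e=(x,y)$ let $w_e=\sum_{z=x}^{y-1}w_z\leq1$. By \eqref{eq:active} and \eqref{eq:slow},
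\begin{equation}\label{eq:wealpha}
\sum_ew_e\alpha_e\leq CW.
\end{equation}
Consider a jump along $e$, with upper signs referring to a right jump and lower signs to a left jump. We use primes for values after the jump. Over one period,
\[
g_z'=g_z\mp\I\{x\leq z<y\}\pm\frac{y-x}{L},\qquad w_z'=\frac{w_z\,e^{\mp\gamma\I\{x\leq z<y\}}}{1+(e^{\mp\gamma}-1)w_e}.
\]

Let $\Psi=\gamma^{-1}\log\sum_ze^{\gamma g_z}$. Since $\log(1+t)\leq t$ and $e^{\mp\gamma}-1\leq\mp\gamma+\gamma^2$,
\[
\Psi'-\Psi=\pm\frac{y-x}{L}+\frac1\gamma\log\big(1+(e^{\mp\gamma}-1)w_e\big)\leq\pm\Big(\frac{y-x}{L}-w_e\Big)+\gamma w_e.
\]
Multiplying by the rates and summing over jumps gives
\[
\cL\Psi\leq\frac1L\sum_zJ_z-\sum_zw_zJ_z+\gamma\sum_ew_e\alpha_e.
\]
The first claim follows from $\mu(\cL\Psi)=0$ and \eqref{eq:wealpha}.

For the second claim, stationarity gives
\[
0=\mu\big(\cL(w_zf)\big)=\mu(w_z\cL f)+\mu\Big(\sum_{\text{jumps}}c\cdot(w_z'-w_z)f'\Big),
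\]
where $c$ is the rate of the jump. So we may take $\beta_z=\mu\big(\sum_{\text{jumps}}c\cdot|w_z'-w_z|\big)$. The formula for $w_z'$ shows that $\sum_z|w_z'-w_z|\leq C\gamma w_e$ for a jump along $e$. Hence $\sum_z\beta_z\leq C\gamma\cA$, by \eqref{eq:wealpha}.
\end{proof}

\subsection{The flux}\label{sec:flux}

We now combine the four lemmas.

\ringthm*

\begin{proof}
A jump needs a particle at its origin and a vacancy at its target. Averaging $J_z$ over the ring therefore gives $\phi\leq r^2\min(\rho,k-\rho)\leq2r^2\rho(k-\rho)$.

For the lower bound we may assume that $0<N<kL$. Let $n\geq\max(8r,4R,2D/\delta)$ be an integer and let $0<\gamma\leq1/n$. Both will be fixed at the end, and the constants $C$ depend on neither. Assume that $L\geq2n$.

For each $x$ let $\Lambda_x=[x,x+n]$. On functions of $\eta_{\Lambda_x}$ the generator of the ring agrees with the generator on $\Z$. Let $m_x$ be the measure $w_x\mu$, restricted to those states that are neither identically $0$ nor identically $k$ on $[x-2r,x+n+2r]$. It is non-zero because $\mu$ charges every state with $N$ particles. On the discarded states all rates along inner and boundary edges of $\Lambda_x$ vanish, as do the indicators $A_z$ and the differences $\eta_{z+1}-\eta_z$ for $x\leq z<x+n$. For these functions, and for $\cL f$ with $f$ a function of $\eta_{\Lambda_x}$, we may therefore use $m_x$ and $w_x\mu$ interchangeably. We write $d_e^x=d_e(m_x,\Lambda_x)$. In sums involving $x$, the terms inner and boundary refer to $\Lambda_x$.

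By \eqref{eq:slow},
\begin{equation}\label{eq:compare}
e^{-2k}\cA\leq\sum_x\mu(w_xA_{x+i})\leq e^{2k}\cA\qquad\text{for }|i|\leq2n.
\end{equation}
Together with \eqref{eq:active} this gives
\begin{equation}\label{eq:masses}
\sum_x|m_x|\leq Cn\cA,\qquad\sum_x\sum_{e\text{ inner}}m_x(\alpha_e)\leq Cn\cA,\qquad\sum_x\sum_{e\text{ boundary}}m_x(\alpha_e)\leq C\cA.
\end{equation}

\emph{Step 1: detailed balance fails by a definite amount.} For $0\leq l<n$ we have $|w_x-w_{x+l}|\leq C\gamma n\,w_{x+l}$. Hence, by the first part of Lemma \ref{lem:weights},
\begin{equation}\label{eq:gradient}
\sum_xw_x(\eta_{x+l+1}-\eta_{x+l})\leq\sum_xw_{x+l}(\eta_{x+l+1}-\eta_{x+l})+C\gamma nW\leq C\gamma nW.
\end{equation}
Fix $i$ with $r\leq i\leq n-r-R-1$. Apply Lemma \ref{lem:blocking} to $m_x$ and $\Lambda_x$ with $z=x+i$, and sum over $x$. The function $2\eta_{z+R+1}-\eta_z-\eta_{z+1}$ is a sum of $2R+1$ increments of the form appearing in \eqref{eq:gradient}. Using \eqref{eq:compare} on the left, we obtain
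\[
e^{-2k}\cA\leq C\gamma n\cA+C\sum_x\sum_{l=i}^{i+R}d^x_{(x+l,x+l+1)}.
\]
From now on let $\gamma n$ be small enough that the first term on the right is at most half of the left hand side. There are at least $n/2$ values of $i$, and each $l$ occurs for at most $R+1$ of them. Summing over $i$ gives
\begin{equation}\label{eq:irreversible}
\sum_x\sum_{e\text{ inner}}d_e^x\geq C^{-1}n\cA.
\end{equation}

\emph{Step 2: this forces a current.} Let $\theta_x=|m_x|/n$ and
\[
P_x=\sum_{e\text{ inner}}\frac{(d_e^x)^2}{m_x(\alpha_e)+\theta_x}.
\]
There are at most $rn$ inner edges. By \eqref{eq:masses}, the sum over $x$ and $e$ of the denominators is thus at most $Cn\cA$. Cauchy--Schwarz and \eqref{eq:irreversible} then give
\begin{equation}\label{eq:P}
\sum_xP_x\geq C^{-1}n\cA.
\end{equation}

Now apply Lemma \ref{lem:entropy} to $m_x$, $\Lambda_x$ and $\theta_x$. The function $f$ that it provides has $\|f\|_\infty\leq C_n$, so $|m_x(\cL f)|\leq C_n\beta_x$ by Lemma \ref{lem:almost}. For $x<z<x+n$ we have $J_x-J_z=\cL(\eta_{x+1}+\dots+\eta_z)$, so the same lemma gives $|m_x(J_z)-m_x(J_x)|\leq kn\beta_x$. Using \eqref{eq:lip} and \eqref{eq:dbounds} we arrive at
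\[
P_x\leq\big(V(x+n)-V(x)\big)\mu(w_xJ_x)+Q_x,\qquad Q_x:=C\sum_{e\text{ boundary}}\sqrt{m_x(\alpha_e)\,|m_x|}+C_n\beta_x.
\]
By Cauchy--Schwarz, \eqref{eq:masses} and Lemma \ref{lem:almost},
\begin{equation}\label{eq:Q}
\sum_xQ_x\leq\big(C\sqrt n+C_n\gamma\big)\cA.
\end{equation}
We have $P_x,Q_x\geq0$ and $\delta n/2\leq V(x+n)-V(x)\leq\kappa n$. Therefore
\[
\mu(w_xJ_x)\geq\frac{P_x}{\kappa n}-\frac{2Q_x}{\delta n}.
\]
Summing over $x$, and using \eqref{eq:P}, \eqref{eq:Q} and the first part of Lemma \ref{lem:almost},
\[
\phi\geq\Big(\frac1C-\frac{C}{\sqrt n}-C_n\gamma\Big)\cA.
\]
We first fix $n$ large and then $\gamma$ small, so that the bracket is at least $1/(2C)$. These choices depend only on $k,r,B,\varepsilon,\delta$ and $D$. Since $\cA\geq C^{-1}\gamma\rho(k-\rho)$ by Lemma \ref{lem:weights}, the theorem follows with $L_0=2n$.
\end{proof}

It remains to close a long stretch of $\Z$ into a ring and pass to the limit.

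\general*

\begin{proof}
By Proposition \ref{prop:necessary} and reflection, it suffices to construct a stationary measure with positive flux when \eqref{eq:tilt} holds.

For large $M$ we define a system of period $L=2M$. Keep $U_z$ and $V(z+1)-V(z)$ for $-M\leq z<M$ and extend them periodically. This gives a potential $\tilde V$ and a Hamiltonian $\tilde H$. Keep the original rates along each edge $e$ with $N(e)\subseteq[-M,M-1]$, and copy them to the translates of $e$ by multiples of $L$. Give every other allowed jump of length at most $r$ the rate $\min\big(1,e^{\tilde H(\eta)-\tilde H(\eta^{x,y})}\big)$. The new system satisfies (A1)--(A3), with $\varepsilon$ replaced by $e^{-B'-\kappa}$.

An interval $[x,y]$ splits into at most $(y-x)/L+2$ pieces, each lying in one translate of $[-M,M]$ by a multiple of $L$. So for $L\geq2D/\delta$,
\begin{equation}\label{eq:periodised}
\tilde V(y)-\tilde V(x)\geq\frac\delta2(y-x)-2D\qquad\text{for all }x\leq y.
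\end{equation}
None of these constants depends on $M$. By Theorem \ref{thm:ring}, the stationary measures $\mu_M$ of these rings at density $k/2$ satisfy $\mu_M(J_0)\geq C^{-1}$ for all large $M$.

Let $\mu$ be a weak limit point of the $\mu_M$ on the compact space $\Omega$. For a fixed cylinder function $f$ and large $M$, the generator of the ring and the original generator agree on $f$. Hence $\mu(\cL f)=0$ for the original generator, so $\mu$ is stationary, and $\phi(\mu)=\mu(J_0)\geq C^{-1}$.
\end{proof}

\section{Applications to particular models}\label{sec:models}

\subsection{Exclusion with a reversible kernel}

Let $p(x,y)$ be a finite range transition kernel on $\Z$ with a positive reversible measure $\pi$. The associated exclusion process has rates $c(x,y,\eta)=p(x,y)\eta_x(1-\eta_y)$. It satisfies (A1) and (A3) with $k=1$, $U_z=0$ and $V=\log\pi$. Theorem \ref{thm:general} then answers the question of \cite{jung} for elliptic finite range kernels.

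\begin{cor}
Suppose that $\inf_xp(x,x\pm1)>0$. The exclusion process has a nonreversible stationary measure if and only if $\log\pi$ is uniformly increasing or uniformly decreasing.
\end{cor}

\begin{remark}
Nearest neighbour processes on a strip $\Z\times\{1,\dots,\ell\}$, with a reversible kernel bounded below on all edges, are included. Listing the columns alternately upwards and downwards identifies the strip with $\Z$. Consecutive sites are then neighbours in the strip, and all jumps have length less than $2\ell$.
\end{remark}

\subsection{Driven lattice gases}

Now let the rates and the interaction be translation invariant, and let $V(x)=Ex$ for a field $E>0$. Condition (A3) is then the usual local detailed balance condition. For $k=1$ and nearest neighbour jumps this is the model of \cite{KLS}. For general $k$ it includes the partially asymmetric $k$-exclusion process, whose rates for allowed right and left jumps are $1$ and $e^{-E}$. Such a system has period $L$ for every $L$, so Theorem \ref{thm:ring} applies to all large rings with the same constant.

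\begin{cor}
For a translation invariant system satisfying \textup{(A1)--(A3)} with $V(x)=Ex$ and $E>0$, and for every $\rho\in(0,k)$, there is a translation invariant stationary measure on $\Z$ with mean density $\rho$ and flux at least $C^{-1}\rho(k-\rho)$.
\end{cor}

\begin{proof}
Each $\mu_{L,N}$ is translation invariant, by uniqueness. Take a weak limit point as $L\to\infty$ and $N/L\to\rho$.
\end{proof}

In particular no such limit point is a mixture of the empty and full states, however strongly the particles attract each other. We do not claim that the limit points are ergodic under translations.

\section{Nearest neighbour exclusion in an arbitrary environment}\label{sec:nearest}

We return to the setting of \cite{CL}, where
\[
c(i,i+1,\eta)=p_i\eta_i(1-\eta_{i+1}),\qquad c(i+1,i,\eta)=q_{i+1}\eta_{i+1}(1-\eta_i).
\]
Conditions (A1) and (A3) hold with $U_z=0$ and $V(i+1)-V(i)=\log(p_i/q_{i+1})$, so that
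\begin{equation}\label{eq:Vsum}
\sum_{i=a}^b\log\frac{p_i}{q_i}=V(b)-V(a)+\log\frac{p_b}{q_a}.
\end{equation}
However (A2) may fail, since the $p_i$ can approach $0$ or $1$. Both directions of the criterion therefore need a short additional argument.

\nearest*

\begin{proof}
The rates along $(i,i+1)$ depend only on the sites $i$ and $i+1$. In Section \ref{sec:entropy} we may therefore treat every bond inside $\Lambda=[a,b]$ as inner, leaving $(a-1,a)$ and $(b,b+1)$ as the only boundary edges. These contribute nothing to \eqref{eq:work}. In the proof of Lemma \ref{lem:entropy}, condition (A2) was used only through \eqref{eq:lip}, to bound that contribution and $\|f\|_\infty$. The latter bound is not needed for a stationary measure. Hence \eqref{eq:stationary} still holds, with an absolute constant $C$.

As in Proposition \ref{prop:necessary}, it follows that stationary measures with zero flux are reversible. (For extremal measures this is Theorem 1 of \cite{CL}, which also lists them.) Suppose that a stationary measure has flux $\phi>0$. Then $p_i\geq\phi$ for all $i$, and $d_e\geq\phi$ for every inner edge. By \eqref{eq:stationary} and \eqref{eq:Vsum},
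\[
\sum_{i=a}^b\log\frac{p_i}{q_i}\geq\frac\phi3(b-a)-\frac C\phi+\log\phi.
\]
This is at least $1$ once $b-a$ is large, so the condition is necessary.

Conversely, suppose that $p_i\geq p_*>0$ for all $i$, where we may assume $p_*\leq\frac12$, and that every sum of $n$ consecutive terms $\log(p_i/q_i)$ is at least $s>0$. Choose $0<\varepsilon\leq p_*$ so small that
\[
\log\frac{1-\varepsilon}{\varepsilon}+(n-1)\log p_*\geq s,
\]
and put $p_i'=1-q_i'=\min(p_i,1-\varepsilon)$. Every sum of $n$ consecutive terms $\log(p_i'/q_i')$ is still at least $s$, and now $\varepsilon\leq p_i'\leq1-\varepsilon$. The partial sums of $\log(p_i'/q_i')$ are therefore uniformly increasing.

Restrict both environments to $[-M,M-1]$ and extend them with period $2M$. By \eqref{eq:Vsum} and the argument for \eqref{eq:periodised}, the periodic primed systems satisfy (A1)--(A3) and \eqref{eq:tilt} for large $M$, with constants independent of $M$. By Theorem \ref{thm:ring}, their fluxes at density $\frac12$ are bounded below by a positive constant.

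We claim that the unprimed ring has at least the same flux. This is the ring version of the coupling in Theorem 2 of \cite{CL}. Start both processes from the same state. Since $p_i\geq p_i'$ and $q_i\leq q_i'$, we can couple the clocks so that every right attempt of the primed process is also an attempt of the unprimed one, and every left attempt of the unprimed process is also an attempt of the primed one. Let $T_i$ and $T_i'$ be the net numbers of crossings of the bond $(i,i+1)$, so that
\[
\eta_i-\eta_i'=(T_{i-1}-T_{i-1}')-(T_i-T_i').
\]
If $T\geq T'$ everywhere and $T_i=T_i'$, then $\eta_i\geq\eta_i'$ and $\eta_{i+1}\leq\eta_{i+1}'$. A primed right jump or an unprimed left jump across this bond is then made by both processes. Thus $T\geq T'$ at all times, and taking long time averages proves the claim.

As in the proof of Theorem \ref{thm:general}, a weak limit point of the unprimed ring measures is stationary on $\Z$ and has positive flux. The statement about negative flux follows by reflection.
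\end{proof}

Chayes and Liggett observed that their criterion for i.i.d.\ environments fails for general stationary ergodic ones. Theorem \ref{thm:nearest} provides the replacement, which depends on the law of the environment only through its support.

\begin{cor}
Let $(p_i)_{i\in\Z}$ be stationary and ergodic with values in $[\varepsilon,1-\varepsilon]$, and let $X\subseteq[\varepsilon,1-\varepsilon]^{\Z}$ be the topological support of its law. Almost surely, a nonreversible stationary measure exists if and only if
\[
\int\log\frac{p_0}{q_0}\,d\lambda\neq0\qquad\text{for every shift invariant probability measure $\lambda$ on $X$.}
\]
\end{cor}

\begin{proof}
Let $S_n=\sum_{i=0}^{n-1}\log(p_i/q_i)$, a continuous function on the compact set $X$. Almost surely the shifts of the environment form a dense subset of $X$. So the condition for positive flux is that $\min_XS_n>0$ for some $n$. If this holds then every invariant $\lambda$ has $\lambda(S_1)=\lambda(S_n)/n>0$. If it fails, choose for each $n$ a point of $X$ with $S_n\leq0$, and take the uniform measure on its first $n$ shifts. Any weak limit point $\lambda$ of these measures is invariant and has $\lambda(S_1)\leq0$.

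Thus positive flux is possible exactly when $\lambda(S_1)>0$ for all $\lambda$, and similarly for negative flux. The values $\lambda(S_1)$ form an interval, so one of these two cases occurs exactly when that interval avoids zero.
\end{proof}

For an i.i.d.\ environment the condition says that the support of $p_0$ lies strictly on one side of $\frac12$, in agreement with Theorem 3 of \cite{CL}. For a periodic environment there is only one $\lambda$, and the condition is that $\prod p_i\neq\prod q_i$ over a period. In particular the example $(\frac23,\frac23,\frac13)$ from the introduction carries a current. There is also only one $\lambda$ when $p_i=h(\omega+i\alpha)$, with $\alpha$ irrational and $h:\mathbb{R}/\Z\to(0,1)$ continuous. The condition is then $\int_0^1\log\frac{h}{1-h}\neq0$.

Our results decide when current carrying stationary measures exist, but they do not classify them. It would also be interesting to have an analogue of Theorem \ref{thm:ring} in higher dimensions, for instance for the biased exclusion process on a percolation cluster studied in \cite{RB}. The weights of Section \ref{sec:weights} rely on the height function, which is special to one dimension.

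\end{document}
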